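\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Positivity of $\psi$ class products on graphically stable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a nonnegative combinatorial formula for products of $\psi$ classes on the graphically stable space $\Mbar_{g,\Gamma}$, for every graph and every genus, under a condition on the exponents that we call tameness. Tameness is automatic on multicolored spaces, and it is exactly the condition for a $\psi$ monomial to be nef in all positive genera. The main step identifies a tame monomial with a product of pulled-back $\psi$ classes on $\Mbar_{g,n}$; a special case proves a conjecture of Yang. We also determine which tame products are nonzero.

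In addition, we show that the boundary complex of $\Mbar_{0,\Gamma}$ is homotopy equivalent to a wedge of spheres indexed by bipolar orientations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple graph $\Gamma$ on $V=[n]$, not bipartite if the genus is zero. On the graphically stable space $\Mbar_{g,\Gamma}$ of \cite{Fry,BB}, marked points may collide when they form an independent set. Two basic invariants of this space come as alternating sums: the signed count of boundary strata, and the intersection numbers of $\psi$ classes. Blankers, Gillespie and Levinson \cite{BGL} evaluated both by sign-reversing involutions (SRIs), in genus zero and for special graphs. We treat all graphs, with the $\psi$ classes as our main subject.

The signed count of strata is, up to sign, the reduced Euler characteristic of the boundary complex $\Delta_{0,\Gamma}$. It was computed in \cite[Theorem 3.1]{BGL} when $\Gamma$ has two dominating vertices, and by Yang \cite[Corollary H]{Yang} in general. Our first result lifts these counts to a homotopy equivalence.

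\begin{thm}\label{thm:spheres}
Let $\Gamma^\circ$ be $\Gamma$ without its isolated vertices, let $n^\circ$ be its number of vertices, and let $PQ$ be any edge. Then $\Delta_{0,\Gamma}$ is homotopy equivalent to a wedge of spheres of dimension $n^\circ-4$, one for each acyclic orientation of $\Gamma^\circ$ with unique source $P$ and unique sink $Q$.
\end{thm}

For Hassett spaces with two heavy points, a wedge decomposition was found in \cite{CMPRS}. Question 1.2 of \cite{BGL} asks about simplicially stable spaces. There every finite complex occurs as a boundary complex (Proposition \ref{prop:universal}), so neither the sign nor the wedge decomposition persists.

We turn to $\psi$ classes. For $\bk=(k_1,\dots,k_n)\in\mathbb Z_{\ge0}^n$ and $Y\subseteq V$, put $k_Y=\sum_{i\in Y}k_i$. When $k_V=3g-3+n$, put
\[
\br{\bk}_{g,\Gamma}=\int_{\Mbar_{g,\Gamma}}\psi_1^{k_1}\cdots\psi_n^{k_n}.
\]
As in \cite{BGL}, a vertex $i$ is \textbf{boxed} if $k_i>0$. We write $S$ for the set of boxed vertices, $N(i)$ for the set of neighbors of $i$, and $N[i]=N(i)\cup\{i\}$.

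The formula of \cite[Theorem 4.43]{BGL} expresses $\br{\bk}_{0,\Gamma}$ as a count of decorations when the space is \emph{multicolored}, that is, when $\Gamma$ is complete multipartite. Some hypothesis is needed, since $\int\psi_1^2=-1$ for the $5$-cycle. The right one involves the exponents as well as the graph.

\begin{defn}
We call $\bk$ \textbf{tame} for $\Gamma$ if
\[
k_Y\ge |Y|-1
\]
whenever $Y$ induces a connected subgraph and is disjoint from $N[j]$ for some boxed $j$.
\end{defn}

On a multicolored space such a set $Y$ is a single vertex, so every $\bk$ is tame. On an arbitrary graph, every $\bk$ with at most one zero entry is tame.

Following Reinke and Silversmith \cite{RS}, let $\Psi_i$ be the pullback of $\psi_i$ along the forgetful map $\Mbar_{g,n}\to\Mbar_{g,N[i]}$. We set $\Psi_i=0$ if $g=0$ and $|N(i)|\le1$. These classes are nef. Our main theorem is the following.

\begin{thm}\label{thm:main}
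For every genus $g$, every graph $\Gamma$, and every tame $\bk$ with $k_V=3g-3+n$,
\[
\br{\bk}_{g,\Gamma}=\int_{\Mbar_{g,n}}\Psi_1^{k_1}\cdots\Psi_n^{k_n}=\sum_G w(G),
\]
where $G$ runs over the \textbf{complete growths} of Definition \ref{def:growth}. The weight $w(G)$ is nonnegative. It is $1$ if $g=0$, it is $0$ or $1/24$ if $g=1$, and it is the integral of a $\kappa$ monomial on $\Mbar_g$ if $g\ge2$.
\end{thm}

Yang conjectured the first equality for $g\ge1$ and at most one zero exponent, and proved it for some families of graphs \cite[Conjecture I]{Yang}. Theorem \ref{thm:main} proves that conjecture. In genus zero the middle term is a Kapranov degree in the sense of \cite{BELL}, and the second equality is a form of the known boundary expansions \cite{BELL,GLRS}.

The hypothesis is optimal in the following sense. We write $\Gamma[U]*K_m$ for the subgraph induced on $U$ together with $m$ new dominating vertices.

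\begin{thm}\label{thm:sharp}
For any graph $\Gamma$ and any $\bk\in\mathbb Z_{\ge0}^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\bk$ is tame.
\item[(b)] For all $g\ge1$, the class $\prod\psi_i^{k_i}$ has nonnegative degree on every $k_V$-dimensional subvariety of $\Mbar_{g,\Gamma}$.
\item[(c)] $\int\prod_{i\in U}\psi_i^{k_i}\ge0$ on every space $\Mbar_{0,\Gamma[U]*K_m}$.
\end{enumerate}
\end{thm}

A single product that is not tame may still happen to be nonnegative, and we do not classify such products.

Growths are built one factor at a time. Under a stronger hypothesis, Theorem \ref{thm:closed} gives a closed formula in terms of acyclic orientations, proved by SRIs. It covers multicolored spaces in every genus, and every graph whose unboxed vertices are dominating.

Finally, we extend the nonvanishing criterion of \cite[Theorem 6.1]{BGL}. For $A\subseteq S$, let $N[A]=\bigcup_{i\in A}N[i]$, and let $c(A)$ be the number of components of the graph on $N[A]$ formed by the edges that meet $A$.

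\begin{thm}\label{thm:nonzero}
Let $\bk$ be tame. Then $\br{\bk}_{g,\Gamma}>0$ if and only if, for every nonempty $A\subseteq S$,
\[
k_A\le\begin{cases}3g-3+|N[A]|&\text{if }g\ne1,\\ |N[A]|-c(A)+1&\text{if }g=1.\end{cases}
\]
\end{thm}

\subsection{Outline}
Section \ref{sec:background} collects background, and Section \ref{sec:boundary} proves Theorem \ref{thm:spheres}. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and the closed formula in Section \ref{sec:closed}. Sections \ref{sec:sharp} and \ref{sec:nonzero} prove Theorems \ref{thm:sharp} and \ref{thm:nonzero}.

\section{Geometric and combinatorial background}\label{sec:background}

\subsection{Background on $\psi$ classes}
We work with stacks over $\mathbb C$ and with rational coefficients. For $I\subseteq V$ with $|I|\ge2$, and $|I|\le n-2$ if $g=0$, let $D_I\subset\Mbar_{g,n}$ be the divisor where $I$ lies on a rational tail. Sums of $D_I$ run only over such sets. The birational reduction map $\rho:\Mbar_{g,n}\to\Mbar_{g,\Gamma}$ and the forgetful maps satisfy
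\begin{align}
\rho^*\psi_i&=\psi_i-\sum_{I\ni i,\ I\text{ independent}}D_I,\label{eq:rho}\\
\Psi_i&=\psi_i-\sum_{I\ni i,\ I\cap N(i)=\emptyset}D_I,\label{eq:Psi}
\end{align}
where \eqref{eq:Psi} requires $|N(i)|\ge2$ if $g=0$.

For $B\subseteq V$ put $e_B=k_B-|B|+1$. The Alexeev--Guy formula is
\begin{equation}\label{eq:AG}
\br{\bk}_{g,\Gamma}=\sum_{\mathcal P}(-1)^{n-|\mathcal P|}\int_{\Mbar_{g,|\mathcal P|}}\prod_{B\in\mathcal P}\psi_B^{e_B}.
\end{equation}
Here $\mathcal P$ runs over the partitions of $V$ into independent sets with all $e_B\ge0$. For \eqref{eq:rho} and \eqref{eq:AG}, see \cite{AG}, and \cite[Section 2.2]{BGL} and \cite{Yang} for the graphical setting.

We need two consequences, which are variants of \cite[Theorems A and B]{Yang}.

\begin{lemma}\label{lem:rules}
Let $g=0$, and suppose that all graphs below are non-bipartite.
\begin{enumerate}
\item[(a)] If $e=ab$ is an edge with $k_a+k_b\ge1$, then $\br{\bk}_{0,\Gamma}=\br{\bk}_{0,\Gamma-e}+\br{\bk'}_{0,\Gamma/e}$, where the merged vertex has exponent $k_a+k_b-1$.
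\item[(b)] Let $u$ be unboxed. If $u$ is isolated, then $\br{\bk}_{0,\Gamma}=0$. If $u$ has one boxed neighbor $v$, and its other neighbors are unboxed and dominating, then deleting $u$ and lowering $k_v$ by one preserves the integral.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), sort the terms of \eqref{eq:AG} for $\Gamma-e$ by whether $a$ and $b$ share a block.

For (b), fix the partition induced on $V\setminus u$. By the string equation, the term with $u$ a singleton is the sum of the terms in which one $e_B$ is lowered. Those for which $B$ has no neighbor of $u$ cancel against the terms in which $u$ joins $B$. An unboxed dominating vertex is a block with $e_B=0$, which cannot be lowered. Only the block of $v$ remains.
\end{proof}

For $g\ge1$, let $K_i$ be the nef class pulled back from $\psi_i$ on $\Mbar_{g,\{i\}}$, so that $\psi_i=K_i+\sum_{I\ni i}D_I$. For integers $s_t\ge-1$ with sum $3g-3$, put
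\[
w_g(s_1,\dots,s_c)=\int_{\Mbar_{g,c}}K_1^{s_1+1}\cdots K_c^{s_c+1}\ \ge0.
\]
For $g\ge2$, the birational map to the fiber power of the universal curve shows that this equals $\int_{\Mbar_g}\kappa_{s_1}\cdots\kappa_{s_c}$, with $\kappa_0=2g-2$ and $\kappa_{-1}=0$. For $g=1$ every $K_t$ is the Hodge class, so the value is $1/24$ if $c=1$ and $0$ otherwise. We set $w_0=1$.

If $g\ge2$ and all $s_t\ge0$, then $w_g>0$. Indeed, $\psi_1$ is big and nef on $\Mbar_{g,1}$, so $K_t-H$ is effective for some small ample $\mathbb Q$-class $H$ on $\Mbar_g$. Replacing $s_t$ copies of each $K_t$ by $H$ gives the lower bound $(2g-2)^c\int H^{3g-3}$.

\subsection{Background on SRIs and acyclic matchings}
We use two facts from discrete Morse theory \cite[Chapter 11]{Koz}. First, acyclic matchings on the fibers of an order-preserving map combine to an acyclic matching. We call this \emph{patching}; it applies in particular to an upper set and its complement. Second, suppose that the faces of a simplicial complex, including the empty face, have an acyclic matching whose unmatched faces all have dimension $d$. Then the complex is homotopy equivalent to a wedge of $d$-spheres indexed by those faces.

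Let $O$ be an acyclic orientation of a graph on a nonempty set $T$. An ordered set partition $(B_1,\dots,B_r)$ of $T$ is \textbf{compatible} with $O$ if every arc points to a strictly later block. Its sign is $(-1)^{|T|-r}$. An ordered partition into independent sets is compatible with exactly one $O$.

For a sink $v$, the \textbf{slide} at $v$ is the following version of the merge-split involution. If $v$ shares its block, split it off as a singleton just before that block. If $v$ is alone and not last, merge it into the next block.

\begin{lemma}\label{lem:slide}
Order the compatible partitions by refinement.
\begin{enumerate}
\item[(a)] The slide at $v$ is a perfect acyclic matching on those whose last block is not $\{v\}$.
\item[(b)] There is an acyclic matching on all of them that leaves unmatched just one, consisting of singletons. In particular, their signs sum to $1$.
\item[(c)] For $a\in T$, the signs of those with $a\in B_r$ sum to $1$ if $a$ is the only sink, and to $0$ otherwise.
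\end{enumerate}
The mirror statements hold for sources.
\end{lemma}

\begin{proof}
All neighbors of $v$ lie in earlier blocks, so both moves preserve compatibility, and they are mutually inverse. Deleting $v$ is order-preserving and constant on matched pairs. The Hasse diagram of each fiber is a path, so patching gives (a).

The partitions ending in $\{v\}$ form an upper set, identified with the compatible partitions for $O-v$. Induction gives (b).

In (c), the slide at a sink $v\ne a$ cancels all terms. If there is no such sink, every compatible partition ends in $\{a\}$, and (b) applies.
\end{proof}

\section{A Morse matching for boundary strata}\label{sec:boundary}

The vertices of $\Delta_{0,\Gamma}$ are the splits of $V$ into two sets that each contain an edge. Its faces are the trees with leaf set $V$ all of whose internal edges give such splits.

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
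Put $V'=V\setminus\{P,Q\}$. The path from $P$ to $Q$ in a tree determines an ordered partition $(L_1,\dots,L_r)$ of $V'$, according to where each leaf branches off. Orient each edge of $\Gamma[V']$ that joins two different blocks toward the later block. This partial orientation grows as splits are added, so by patching we may fix it.

Suppose first that some edge is unoriented. Let $L_i$ be the first block containing an edge, and toggle the split $L_i\,|\,V\setminus L_i$. This is the up-down involution of \cite{BGL}, and it is defined because the second side contains the edge $PQ$. For a fixed ordered partition it toggles a fixed vertex of the complex, so it is a perfect acyclic matching.

Now fix an acyclic orientation $O$ of all of $\Gamma[V']$. The blocks are independent, so no internal edge lies off the path. The trees are therefore the compatible partitions such that
\begin{equation}\label{eq:ends}
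L_1\cap N(P)\neq\emptyset\quad\text{and}\quad L_r\cap N(Q)\ne\emptyset .
\end{equation}
For $r=1$, these conditions hold because $\Gamma$ is not bipartite.

If $u$ is isolated in $\Gamma$, the partitions with $u\notin L_r$ form an upper set, which the mirror slide at $u$ matches perfectly. Deleting $u$ identifies the other partitions with those for $\Gamma-u$. We may thus assume $\Gamma=\Gamma^\circ$.

Suppose that $O$ has a sink $v\notin N(Q)$. Then $L_r\ne\{v\}$, and the slide at $v$ preserves the second condition in \eqref{eq:ends}. It also preserves the first: if $v\in L_1$, then $v$ is both a source and a sink of $O$, so its only neighbor is $P$. Hence the whole fiber is matched. The same holds if $O$ has a source outside $N(P)$.

In the remaining case \eqref{eq:ends} is automatic. Lemma \ref{lem:slide}(b) leaves one tree, with $n^\circ-3$ internal edges. The orientations $O$ in this case are exactly the restrictions of the acyclic orientations of $\Gamma^\circ$ with unique source $P$ and unique sink $Q$.
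\end{proof}

For a simplicially stable space $\Mbar_{0,\mathcal K}$ \cite{BB}, the vertices of the boundary complex are the splits into two non-faces of $\mathcal K$.

\begin{prop}\label{prop:universal}
The barycentric subdivision of any finite simplicial complex $\Sigma$ is the boundary complex of some $\Mbar_{0,\mathcal K}$.
\end{prop}

\begin{proof}
Take $m$ so large that $\Sigma$ consists of proper subsets of $[m]$. Let the faces of $\mathcal K$ be the subsets of $[m]$, the set $\{Q\}$, and the sets $A\cup\{P\}$ with $A\subseteq[m]$ and $[m]\setminus A\notin\Sigma$. No two faces cover the ground set, so $\Mbar_{0,\mathcal K}$ is defined. A split into non-faces must separate $P$ from $Q$, and the possible sides of $Q$ are the sets $B\cup\{Q\}$ with $\emptyset\ne B\in\Sigma$. Such splits lie in a common tree exactly when the sets $B$ form a chain.
\end{proof}

\section{A positive formula for a general tame product}\label{sec:main}

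\subsection{Comparison with nef classes}
Write $\theta_i$ for the right side of \eqref{eq:Psi}. It equals $\Psi_i$ unless $g=0$ and $|N(i)|\le1$. We pass from $\rho^*\psi_i$ to $\theta_i$ one divisor at a time, in the style of the wall-crossings of \cite{AG}.

\begin{prop}\label{prop:compare}
Let $\bk$ be tame, of any total degree. If $g=0$, assume that any two non-adjacent boxed vertices have a common neighbor. Then, in $A^*(\Mbar_{g,n})$,
\[
\prod_i(\rho^*\psi_i)^{k_i}=\prod_i\theta_i^{k_i}.
\]
\end{prop}

\begin{proof}
For a family $\mathcal F$ of subsets of $V$, put
\[
\theta_i^{\mathcal F}=\psi_i-\sum_{I\in\mathcal F,\ i\in I,\ I\cap N(i)=\emptyset}D_I .
\]
Start with the family of independent sets, for which $\theta_i^{\mathcal F}=\rho^*\psi_i$. Add the other sets in order of increasing size, ending with $\theta_i^{\mathcal F}=\theta_i$. We show that no step changes $\prod_i(\theta_i^{\mathcal F})^{k_i}$.

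Adding $I$ subtracts $D_I$ from $\theta_i^{\mathcal F}$ when $i$ is an isolated vertex of $\Gamma[I]$, and leaves the other classes alone. So we may assume that some boxed $j$ is isolated in $\Gamma[I]$. Since $I$ is not independent, $\Gamma[I]$ has a component $Y$ with $|Y|\ge2$. The change in the product is a multiple of
\begin{equation}\label{eq:wall}
D_I\cdot\prod_{y\in Y}(\theta_y^{\mathcal F})^{k_y}.
\end{equation}

Let $y\in Y$ be boxed. It has a neighbor in $I$. If $g=0$, it also has a neighbor outside $I$, namely a common neighbor with $j$. In particular $\theta_y=\Psi_y$.

The difference $\theta_y^{\mathcal F}-\Psi_y$ is a sum of divisors $D_J$ with $J\notin\mathcal F$, $y\in J$ and $J\cap N(y)=\emptyset$. Such a set $J$ meets $I$. It is not a proper subset of $I$, since those already belong to $\mathcal F$. It does not contain $I$, since $I$ contains a neighbor of $y$. If $g=0$, then $I\cup J\ne V$, since $y$ has a neighbor outside $I$. Therefore $D_J\cap D_I=\emptyset$, and $\theta_y^{\mathcal F}$ agrees with $\Psi_y$ on $D_I$.

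Write $D_I=\Mbar_{0,I\cup\star}\times\Mbar_{g,(V\setminus I)\cup\star}$. When we forget the points outside $N[y]$, the tail keeps $y$, a neighbor of $y$, and the node. Hence $\Psi_y|_{D_I}$ is pulled back from $\Mbar_{0,(N[y]\cap I)\cup\star}$. Since $N[y]\cap I\subseteq Y$, the product over $Y$ in \eqref{eq:wall} is pulled back from $\Mbar_{0,Y\cup\star}$, which has dimension $|Y|-2$.

But $Y$ is connected and disjoint from $N[j]$, so $k_Y\ge|Y|-1$. Thus \eqref{eq:wall} vanishes.
\end{proof}

\begin{proof}[Proof of the first equality in Theorem \ref{thm:main}]
For $g\ge1$ this is Proposition \ref{prop:compare}. Let $g=0$, so that $k_V=n-3$.

\textbf{Case 1: $\Gamma$ is connected.} Suppose that $N[i]\cap N[j]=\emptyset$ for two boxed vertices. Enlarge these two sets to a partition of $V$ into two connected sets. Tameness applies to both and gives $k_V\ge n-2$, a contradiction. So Proposition \ref{prop:compare} applies.

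It remains to show that $\prod\theta_i^{k_i}=0$ if a boxed $j$ has only one neighbor $P$. Since $\Gamma$ is not bipartite, $\Gamma-N[j]$ has a component $Y$ with $|Y|\ge2$. Each boxed $y\in Y$ is adjacent to $P$, by the previous paragraph, and to a vertex of $Y$. So $\theta_y=\Psi_y$ is pulled back from $\Mbar_{0,Y\cup P}$, whose dimension is $|Y|-2<k_Y$.

\textbf{Case 2: $\Gamma$ is disconnected.} We show that both sides vanish. We first find a component $C$ such that $\Gamma-C$ is not bipartite, $k_C=|C|-1$, and $k_Y\ge|Y|-1$ for all connected $Y\subseteq C$. Note that $S\ne\emptyset$, as $n\ge4$. If $S$ lies in one component, tameness forces every other component to be a single vertex, and we take one of these. Otherwise the inequality holds for all connected $Y\subseteq V$. Since $k_V=n-3$, at least three components have $k_C=|C|-1$, and one of them misses a given odd cycle.

If $|C|=1$, all factors $\Psi_i$ are pulled back from $\Mbar_{0,n-1}$. If $|C|\ge2$, the factors indexed by $C$ are zero or are pulled back from $\Mbar_{0,C}$, and $k_C>|C|-3$. Either way the right side vanishes.

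On the left, apply Lemma \ref{lem:rules}(a) repeatedly to the edges in $C$. Deletion and contraction preserve $k_C=|C|-1$ and the inequalities for connected subsets, so no edge in $C$ ever has two unboxed ends. When no edges remain, $C$ contains an isolated unboxed vertex. Every term then vanishes by Lemma \ref{lem:rules}(b).
\end{proof}

\subsection{Growths}
Consider trees with legs labeled by $V$. If $g\ge1$, one vertex is the \textbf{core} and has genus $g$. The \textbf{branches} at a vertex are the pieces, legs included, left after removing that vertex. Order them by their smallest leg, counting the core as a leg labeled $0$.

\begin{defn}\label{def:growth}
Start from the tree with one vertex, and read the list in which each $i$ appears $k_i$ times, in increasing order. On reading $i$, call a branch \textbf{active} if it contains the core or an element of $N[i]$. Let $v$ be the vertex nearest to leg $i$ that is the core or has at least three active branches. Let $h$ be the branch at $v$ containing $i$. Make one of the following moves.
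\begin{itemize}
\item \textbf{Split:} Choose a set $J$ of branches at $v$ containing $h$ and at least one other active branch. If $v$ is not the core, $J$ must omit the two smallest active branches other than $h$. Move $J$ to a new vertex joined to $v$.
\item \textbf{Mark:} If $v$ is the core, place a token on leg $i$.
\end{itemize}
If $v$ does not exist, there is no move. A \textbf{complete growth} $G$ is a sequence of moves, one for each entry of the list, after which all vertices other than the core are trivalent. Its weight is $w(G)=w_g(m_1-1,\dots,m_c-1)$, where $m_1,\dots,m_c$ count the tokens in the branches at the core.
\end{defn}

\begin{proof}[Proof of the second equality in Theorem \ref{thm:main}]
If $g=0$ and a boxed vertex has at most one neighbor, both sides are zero. Otherwise, consider the stratum of the current tree. After the points outside $N[i]$ are forgotten, the point $i$ lies on the component $v$. So $\Psi_i$ restricts to the class $\psi_h$ on the factor for $v$, pulled back along the map forgetting the inactive branches.

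In genus zero, $\psi_h$ is the sum of the boundary divisors separating $h$ from two chosen points. Its pullback is the sum over the allowed splits. At the core we have $\psi_h=K_h+\sum_{J\ni h}D_J$, and $K_h$ is the restriction of $K_i$. This gives the mark and the splits.

By induction, $\prod\Psi_i^{k_i}$ is the sum, over all sequences of moves, of the final stratum times one factor $K_i$ for each token on leg $i$. These factors are pulled back from the core. So a term integrates to zero unless all other vertices are trivalent, and in that case it integrates to $w(G)$.
\end{proof}

\begin{example}
Let $\Gamma$ be a single edge, with $g\ge2$ and $k_1,k_2\ge1$. No move is possible after a split, so only the last move can be a split. The two growths give $\br{\bk}_{g,\Gamma}=\int_{\Mbar_g}(\kappa_{k_1-1}\kappa_{k_2-1}+\kappa_{k_1+k_2-2})$.
\end{example}

\section{An SRI for a closed formula}\label{sec:closed}

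Call the connected components of the complement of $\Gamma[S]$ \textbf{colors}. Boxed vertices of different colors are adjacent. For unboxed $u$, let $W_u$ be the union of the colors contained in $N(u)$, and put $X_u=(N(u)\cap S)\setminus W_u$. In this section we assume the following.
\begin{enumerate}
\item[(H1)] Adjacent unboxed vertices have no common boxed non-neighbor.
\item[(H2)] Each boxed $i$ lies in at most $k_i-1$ of the sets $X_u$.
\item[(H3)] If $g=0$, there is a triangle whose unboxed vertices are adjacent to all of $S$. We fix one and call its vertices \textbf{roots}.
\end{enumerate}
These hold on every multicolored space, and for every graph whose unboxed vertices are dominating. In both cases all $X_u$ are empty.

\begin{defn}
A \textbf{frame} consists of the following data.
\begin{itemize}
\item A partition of $V$ into \textbf{strands}, each with at most one unboxed vertex. A strand is \textbf{open} if it has one, and that vertex is its \textbf{foot}. Otherwise it is \textbf{closed}, and its foot is its minimum. The roots lie in distinct open strands, and an unboxed root is a strand by itself.
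\item A vertex $f(u)\in S$ for the foot $u$ of each open strand containing no root. If the strand is $\{u\}$, we require $f(u)\in N(u)$, and we call $u$ \textbf{pinned} when $f(u)\in X_u$.
\end{itemize}
We impose two conditions. First, if $u$ is not pinned and $f(u)$ lies in an open strand, the foot of that strand is less than $u$. Second, for boxed $i$, the number $s_i=k_i-1-|f^{-1}(i)|$ is nonnegative, and is zero if $i$ lies in an open strand.
\end{defn}

Let $F_i$ be the multiset consisting of the non-pinned elements of $f^{-1}(i)$ and $s_i$ copies of $\infty$. Define a graph $G_L$ on each strand $L$ as follows. An unboxed foot $u$ is joined to $W_u\cap L$. Boxed vertices $i<j$ are joined if at least one of the following holds:
\begin{enumerate}
\item[(i)] $ij$ is an edge of $\Gamma$;
\item[(ii)] some pinned $u$ has $f(u)=j$ and $i\in X_u$;
\item[(iii)] some element of $F_i$ is strictly greater than some element of $F_j$.
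\end{enumerate}

\begin{defn}
A \textbf{decoration} $D$ is a frame together with an acyclic orientation of each $G_L$, in which the foot is the only source and any root in $L$ is the only sink. Its weight $w(D)$ is $w_g$ evaluated at the numbers $\sum_{i\in L}s_i$, one for each closed strand $L$.
\end{defn}

\begin{thm}\label{thm:closed}
Under \textup{(H1)--(H3)}, we have $\br{\bk}_{g,\Gamma}=\sum_D w(D)$. In genus zero this is the number of decorations.
\end{thm}

\begin{example}
Take $\psi_1^2\psi_6^2\psi_7^3$ on $\Mbar_{0,[5,4,1]}$, with roots $1,6,10$. The vertex $7$ forms a closed strand in six decorations, shares the strand of $6$ in two, and lies in an open strand with no root in one. The total is $9$, as in \cite[Section 5.1]{BGL}.
\end{example}

The first cancellation below extends the first involution of \cite[Section 4]{BGL}. The last one rests on the classical relation between independent sets and acyclic orientations; see \cite{CF,GZ}.

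\begin{proof}
\textbf{Step 1: diagrams.} A \emph{diagram} is a partition $\mathcal P$ as in \eqref{eq:AG}, together with a choice of parent block for each block that contains no root. We require each block $B$ to have at most $e_B$ children, with equality unless $B$ lies on a cycle of the parent map. The missing children are called \emph{stubs}. The weight of the diagram is $w_g$ evaluated at the numbers of stubs on the cycles.

We claim that the weights of the diagrams on $\mathcal P$ sum to the integral indexed by $\mathcal P$ in \eqref{eq:AG}. For $g=0$, both equal $(|\mathcal P|-3)!/\prod e_B!$. Let $g\ge1$. A block with $e_B=0$ has no children, and deleting it realizes the string equation. So we may assume that all $e_B\ge1$, in which case the parent map is a permutation. For $g\ge2$, the claim is then the standard expression of the pushforward of $\prod\psi_B^{e_B}$ as a sum of $\kappa$ monomials over permutations \cite{AC}. For $g=1$, it is $\int_{\Mbar_{1,\ell}}\psi_1\cdots\psi_\ell=(\ell-1)!/24$.

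\textbf{Step 2: the first involution.} A block with $|B|>1$ or $e_B\ge1$ contains a boxed vertex. In particular, unboxed roots are singletons. Call any other unboxed $u$ \emph{hidden} if its block is not a singleton, or if the parent of $\{u\}$ contains no boxed neighbor of $u$.

Toggle the smallest hidden vertex between being a member of a block $B$ and being a singleton child of $B$. By (H1), the block stays independent. The number $e_B$ and the number of children of $B$ change equally. The weight and the set of hidden vertices are preserved, so this is an SRI.

In a fixed point, every unboxed vertex is a singleton, and every other block lies in one color. The parent $B$ of an unboxed non-root $u$ either lies in $W_u$ or meets $X_u$. In the first case we call $u$ \emph{free}. In the second we say that $u$ is pinned to $\min(B\cap X_u)$.

\textbf{Step 3: cutting into strands.} A boxed block $B$ off the cycles has $1+\sum_{i\in B}(k_i-1)$ children. By (H2), at least one is not pinned, so by induction $B$ has a free descendant. Label $B$ by its smallest free descendant, and label each free vertex by itself. The \emph{main child} of a boxed block is its predecessor on the cycle, if it lies on one. Otherwise it is the non-pinned child with the smallest label.

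Keeping only the arcs from main children cuts the diagram into cycles and paths, each path starting at an unboxed vertex. Their vertex sets are the closed and open strands.

We distribute the other children and the stubs of $B$ among its elements, giving $k_i-1$ to each $i\in B$. Pinned vertices go to the element to which they are pinned, which is possible by (H2). List the remaining labels in increasing order, followed by $\infty$ for each stub. Use this list to fill the remaining places of the elements of $B$, from smallest element to largest. This defines $f$ and the $s_i$, and gives a frame.

Fix a frame. The diagrams giving it correspond to the following choices, made independently for each strand $L$ with $T=L\cap S\ne\emptyset$.
\begin{itemize}
\item If $L$ is open with foot $u$: an ordered partition $(B_1,\dots,B_r)$ of $T$ into $G_L$-independent sets, with $B_1\subseteq W_u$ and with any root of $L$ in $B_r$.
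\item If $L$ is closed: a cyclically ordered partition of $T$ into $G_L$-independent sets.
\end{itemize}
To see this, reattach the top of each open strand with foot $u$, other than those containing roots, to the block containing $f(u)$. The inequalities on feet prevent new cycles and recover the labels and main children. The absence of edges (i), (ii) and (iii) within a block says exactly that the block is independent in $\Gamma$, that its pins are placed correctly, and that its list is distributed in order.

\textbf{Step 4: the second involution.} The weight depends only on the frame, and the sign is $\prod_L(-1)^{|T|-r}$. Group the ordered partitions of $T$ by the acyclic orientation of $G_L[T]$ with which they are compatible.

Let $L$ be open with foot $u$. The sources in $T$ are pairwise non-adjacent, so they have one color, and $B_1$ consists of sources. Hence $B_1\subseteq W_u$ if and only if all sources lie in $W_u$. This says that $u$ is the only source once its edges are directed outward. By Lemma \ref{lem:slide}(b) and (c), each such orientation contributes $1$, unless $L$ contains a root that is not the only sink, in which case it contributes $0$.

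If $L$ is closed, start the cyclic order at the block containing the foot. The mirror of Lemma \ref{lem:slide}(c) leaves the orientations in which the foot is the only source. The surviving terms are the decorations.
\end{proof}

\section{Application: optimality of tameness}\label{sec:sharp}

\begin{lemma}\label{lem:tree}
If $\bk$ is not tame, there are a boxed vertex $j$ and an induced tree $Y$ disjoint from $N[j]$, such that $|Y|\ge2$ and $k_v=\deg_Y(v)-1$ for all $v\in Y$.
\end{lemma}

\begin{proof}
Put $a(Y)=k_Y-|Y|$. Choose a boxed $j$ and a minimal connected $Y$ disjoint from $N[j]$ with $a(Y)\le-2$. Then $|Y|\ge2$, so $Y$ can be partitioned into two nonempty connected sets. In any such partition both parts have $a\ge-1$. Hence both have $a=-1$, and $a(Y)=-2$.

A cycle in $Y$ would give a partition into three connected, pairwise adjacent sets. Each would have $a=-1$, which is impossible. So $Y$ is a tree. Each component of $Y-v$ has $a=-1$, and therefore $k_v-1-\deg_Y(v)=-2$.
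\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume (a). Every subvariety of $\Mbar_{g,\Gamma}$ is the image of a subvariety of $\Mbar_{g,n}$ of the same dimension. So (b) follows from Proposition \ref{prop:compare} and the nefness of the $\Psi_i$. Tameness passes to $\Gamma[U]*K_m$, with the new vertices unboxed, so (c) follows from Theorem \ref{thm:main}.

Suppose (a) fails. Take $j$ and $Y$ as in Lemma \ref{lem:tree}, and put $U=Y\cup\{j\}$ and $m=k_j$. Then $k_U=|U|+m-3$. While $|Y|\ge3$, Lemma \ref{lem:rules}(b) removes a leaf of $Y$, preserving both the integral and the relations $k_v=\deg_Y(v)-1$. We end with $Y=\{a,b\}$ and the monomial $\psi_j^m$. In \eqref{eq:AG}, the block of $j$ is then $\{j\}$, $\{j,a\}$ or $\{j,b\}$, and all other blocks are singletons. The integral is $1-1-1=-1$, so (c) fails.

To violate (b), glue curves of positive genus to the $m$ new markings of $\Mbar_{0,\Gamma[U]*K_m}$. Keep these curves fixed, except that one of them includes a chain with a component of large genus carrying $v$ for each $v\in V\setminus U$. Let that component vary in a $k_v$-dimensional family on which $\psi_v^{k_v}$ has positive degree. Such a family exists because $\psi_v$ is big and nef. The resulting $k_V$-dimensional family maps to some $\Mbar_{g,\Gamma}$, and $\prod\psi_i^{k_i}$ has negative degree on it.
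\end{proof}

In particular, the multicolored spaces are the only ones for which (b) holds for every $\bk$. Indeed, any other graph has a vertex $j$ with two adjacent non-neighbors, and then $\psi_j$ is not tame.

\section{Condition for a tame product to be nonzero}\label{sec:nonzero}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
By Theorem \ref{thm:main}, we may work with $\int\prod\Psi_i^{k_i}$. For $g=0$, \cite[Theorem A]{BELL} states that a product of $n-3$ classes $\psi_{i_t}$, pulled back from spaces $\Mbar_{0,S_t}$, is positive if and only if $|\bigcup_{t\in J}S_t|\ge|J|+3$ for all nonempty $J$. This is our condition. Assume from now on that $g\ge1$.

\textbf{Necessity.} The factors indexed by $A$ are pulled back from $\Mbar_{g,N[A]}$, which gives the bound for $g\ge2$. For $g=1$, they are pulled back from the fiber product, over the $j$-line, of the spaces $\Mbar_{1,C}$ for the $c(A)$ components $C$. This fiber product has dimension $1+|N[A]|-c(A)$.

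\textbf{Sufficiency.} We first assign some of the factors to edges, each factor $\Psi_i$ going to a different edge at $i$. We want these edges to form a spanning forest in which every tree contains the index of an unassigned factor.

For $g\ge2$, the inequalities and Hall's theorem match the factors with the elements of $V$ and $3g-3$ extra elements. Here $\Psi_i$ may be matched to any element of $N[i]$ or to any extra element. Draw an arc $v\to i$ when $v$ is matched to a copy of $\Psi_i$. Each component has exactly one cycle, possibly a loop. Deleting one arc from each cycle gives the forest.

For $g=1$, take the direct sum of the cycle matroid of $\Gamma$ with one coloop. Let each copy of $\Psi_i$ choose the coloop or an edge at $i$. The choices available to $A$ have rank $|N[A]|-c(A)+1$. By Rado's theorem \cite[Theorem 11.2.2]{Ox}, there is an independent transversal. It has $n$ elements, so it consists of the coloop and a spanning tree.

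Let $\Psi_{iv}=K_i+\sum_{I\supseteq\{i,v\}}D_I$ be the pullback of $\psi_i$ from $\Mbar_{g,\{i,v\}}$. Replace the factor assigned to $iv$ by $\Psi_{iv}$, and each unassigned $\Psi_i$ by $K_i$. All these classes are nef, and the differences are effective by \eqref{eq:Psi}. So the integral does not increase.

Next replace one factor $\Psi_{iv}$ by $D_{\{i,v\}}\cong\Mbar_{g,n-1}$. The difference is a nef class plus an effective one, so again the integral does not increase. The other factors restrict to classes of the same kind, for the forest with $iv$ contracted. After contracting every edge, we reach $w_g(s_1,\dots,s_c)$ with all $s_t\ge0$, and with $c=1$ if $g=1$. This is positive.
\end{proof}

\end{document}
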